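\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{\mathfrak b}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity and Baxter's theorem in the unit torus]{Multivariate orthogonal Laurent polynomials:\\ rigidity and Baxter's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orthogonal Laurent polynomials of a positive measure in the unit torus $\T^D$, ordered by longitude, satisfy three-term relations whose block Jacobi matrices extend the CMV matrices. The correspondence between measures and Jacobi matrices is studied.

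For $D\geq2$ this correspondence is shown to be rigid. A single block row of the Jacobi matrices determines all the preceding ones. In the Szeg\H{o} class, the limits at infinity of the recurrence coefficients determine the weight up to a constant, so that Rakhmanov's theorem fails for every nonconstant Szeg\H{o} weight. An arbitrary measure whose $k$-th block row is eventually within $c/k$ of that of a smooth positive weight is a multiple of that weight, and the order $1/k$ is sharp.

The theorems of Baxter and of Nevai and Totik are extended to all dimensions. A measure has a smooth, respectively analytic, positive density if and only if its Jacobi matrices, indexed by $\Z^D$, decay rapidly, respectively exponentially, off the diagonal. The equivalence holds without loss in the weighted Wiener algebras of order $s>D$. Consequences for Darboux transformations and Toda flows are given.
\end{abstract}

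\maketitle
\tableofcontents

\section{Introduction}

In this paper we study what the recurrence coefficients of multivariate orthogonal Laurent polynomials in the unit torus (MVOLPUT) say about the measure. Ariznabarreta and Ma\~nas \cite{AM} introduced these polynomials and developed their algebraic theory, including Jacobi matrices, Darboux transformations and Toda flows. In the unit circle the algebraic theory leads to a dictionary between measures and recurrence coefficients. We find that in several variables one part of this dictionary survives and another part is reversed.

The description of regularity survives. We prove versions of the Baxter and Nevai--Totik theorems in every dimension (Theorem \ref{thm:baxter}). The role of the decay of the Verblunsky coefficients is taken by the off-diagonal decay of the Jacobi matrices, measured with the distance of $\Z^D$.

The freedom of the coefficients is reversed. In the circle they can be prescribed at will, and in the Szeg\H{o} class they tend to zero whatever the weight is. For $D\geq2$ we prove three rigidity theorems.
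\begin{enumerate}
\item The $k$-th block row alone determines the normalized moments up to longitude $2k+1$, and hence all the preceding rows (Theorem \ref{thm:row}).
\item In the whole Szeg\H{o} class, singular parts being allowed, the limits of the coefficients determine the weight up to a constant factor (Theorem \ref{thm:inverse}). For $D\geq3$ the resulting failure of Rakhmanov's theorem persists, for every nonconstant Szeg\H{o} weight, under any choice of orthonormal polynomials (Theorem \ref{thm:free}).
\item A smooth positive weight is isolated among all measures: its Jacobi matrices admit no perturbation that is eventually smaller than $c/k$ in the $k$-th block row (Theorem \ref{thm:gap}). A mass point shows that $1/k$ is the exact order.
\end{enumerate}

Two questions are left open. In the Wiener algebras of order $0\leq s\leq D$ our Baxter theorem assumes that the weight is bounded, and we do not know whether this is needed. Nor do we know whether the Szeg\H{o} condition in (2) can be relaxed.

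\subsection{Historical background}

\subsubsection{Orthogonal polynomials in the unit circle}
By Verblunsky's theorem, nontrivial probability measures in $\T$ correspond bijectively to sequences in the open unit disk. These sequences fill the five-diagonal matrices of Cantero, Moral and Vel\'azquez \cite{CMV}. Rakhmanov \cite{Rak} proved that the sequence tends to zero when the weight is positive almost everywhere, so that the CMV matrix is a compact perturbation of the free one. Baxter \cite{Baxter} proved that the sequence is summable, with or without a weight, exactly when the measure has a positive density in the corresponding Wiener algebra. Nevai and Totik \cite{NT} matched exponential decay with analyticity. See \cite{Simon} for all these results.

\subsubsection{Multivariate orthogonal polynomials}
In several variables the recurrence coefficients are constrained by commutativity conditions \cite{DX}. Xu \cite{Xu} showed that the three-term relation in $\R^D$ has no second solution, so that there are no associated polynomials. This is the closest antecedent of Theorem \ref{thm:row} known to us. In the bicircle, with the lexicographic order, Geronimo and Woerdeman \cite{GW1,GW2} and Geronimo and Iliev \cite{GI} characterized classes of Bernstein--Szeg\H{o} measures by the vanishing of recurrence coefficients. Gauntlett and Kimsey \cite{GK} have given a Szeg\H{o}--Verblunsky theorem for classes of measures in the sphere of $\mathbb C^d$. Lu and Zu \cite{LZ} relate Verblunsky coefficients and bivariate orthogonal polynomials to submodules over the bidisk.

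\subsubsection{Prediction theory and Hilbert modules}
The limits of the MVOLPUT are prediction errors. Prediction from a half-space goes back to Helson and Lowdenslager \cite{HL}. For the quarter-plane, commutation properties of a random field are known to be equivalent to outer factorizations of its spectral density \cite{Soltani,Cheng}, and Theorem \ref{thm:free} is in the spirit of those results. The idea that an equivalence of Hilbert modules is a multiplication operator, and is therefore rare in several variables, is familiar from \cite{DPSY}. It enters the proof of Theorem \ref{thm:inverse}.

\subsubsection{Matrices with off-diagonal decay}
The passage from a regular weight to decaying Jacobi matrices follows from the Wiener lemmas of Baskakov \cite{Bask} and Jaffard \cite{Jaff}; see the survey \cite{Groch}. The new part of Theorem \ref{thm:baxter} is the converse. In the circle it comes from a product of invertible $2\times2$ transfer matrices. These are not available here, and we replace them by a dimension count.

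\subsection{Layout of the paper}
In \S2 we recall the MVOLPUT and their Jacobi matrices and find their limits along the diagonals of $\Z^D$. In \S3 we show that the three-term relations can be run backwards. In \S4 we compute the limits along the axes and recover the weight from them. The Baxter and Nevai--Totik theorems are proved in \S5. In \S6 we prove the gap theorem and discuss mass points, Darboux transformations and Toda flows. Three technical proofs are collected in the Appendix.

\section{Orthogonal Laurent polynomials in the unit torus}

\subsection{The moment matrix and the Jacobi matrices}
The longitude of $\alpha\in\Z^D$ is $|\alpha|=\sum_a|\alpha_a|$. We write
\[
[k]=\{\alpha:|\alpha|=k\},\qquad V_k=\operatorname{span}\{z^\alpha:|\alpha|\leq k\},\qquad E=\{\pm e_1,\dots,\pm e_D\}.
\]
The letter $e$ always denotes an element of $E$, and $\sigma$ an element of $\{\pm1\}^D$. Matrices are indexed by $\Z^D$ and partitioned in blocks $M_{[k],[l]}$. The spectral matrices are $\Upsilon_\gamma(\alpha,\beta)=\delta_{\alpha+\gamma,\beta}$.

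A \emph{measure} is a finite positive Borel measure $\mu$ in $\T^D$ such that no nonzero Laurent polynomial vanishes $\mu$-almost everywhere. We put $\langle f,g\rangle=\int f\bar g\dd\mu$ and $\mu=wm+\mu_s$, where $m$ is the normalized Lebesgue--Haar measure and $\mu_s$ is singular. The function $w$ is the \emph{weight} of $\mu$.

\begin{definition}
The polynomial $\phi_\alpha=\sum_\beta S(\alpha,\beta)z^\beta$ is $z^\alpha$ minus its orthogonal projection onto $V_{|\alpha|-1}$. The moment matrix is $G(\alpha,\beta)=\langle z^\alpha,z^\beta\rangle$, and $H=SGS^\dagger$ is the block diagonal quasi-tau matrix. With $X=H^{-1}$, the dual polynomials and the Jacobi matrices are
\[
\psi_\alpha=\sum_\beta X(\alpha,\beta)\phi_\beta,\qquad J_\gamma=S\Upsilon_\gamma S^{-1}.
\]
We write $J^\mu_\gamma$ when the measure has to be shown.
\end{definition}

Thus $\langle\phi_\alpha,\psi_\beta\rangle=\delta_{\alpha,\beta}$ and $J_\gamma(\alpha,\beta)=\langle z^\gamma\phi_\alpha,\psi_\beta\rangle$. For $p\in V_{|\alpha|}$, the number $\langle p,\psi_\alpha\rangle$ is the coefficient of $z^\alpha$ in $p$. Proportional measures have the same Jacobi matrices. The following relations are essentially those of \cite{AM}.

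\begin{pro}\label{pro:jacobi}
We have $J_\gamma J_{\gamma'}=J_{\gamma+\gamma'}$, $XJ_\gamma=J_{-\gamma}^\dagger X$ and
\begin{equation}\label{eq:rec}
z^\gamma\phi_\alpha=\sum_\beta J_\gamma(\alpha,\beta)\phi_\beta,\qquad
z^\gamma\psi_\alpha=\sum_\beta J_{-\gamma}^\dagger(\alpha,\beta)\psi_\beta .
\end{equation}
The matrix $J_e=A_e+B_e+C_e$ is block tridiagonal, with superdiagonal, diagonal and subdiagonal parts
\[
A_e(\alpha,\beta)=\delta_{\alpha+e,\beta}\,\one_{\alpha\cdot e\geq0},\qquad B_e=\bb A_e-A_e\bb,\qquad C_e=HA_{-e}^\dagger X .
\]
Here $\bb$ is the first block subdiagonal of $S$, with blocks $\bb_{[k]}=S_{[k],[k-1]}$.
\end{pro}
\begin{proof}
Both $J_\gamma H$ and $HJ_{-\gamma}^\dagger$ have entries $\langle z^\gamma\phi_\alpha,\phi_\beta\rangle$. This and the definitions give the first relations. The formul\ae{} for $A_e$ and $B_e$ are the two highest block diagonals of $J_eS=S\Upsilon_e$. The rest follows from $J_e=HJ_{-e}^\dagger X$.
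\end{proof}

The difference between $D=1$ and $D\geq2$ starts with the following fact.

\begin{lemma}\label{lem:graph}
Let $D\geq2$ and $k\geq1$. Join $\alpha\in[k-1]$ to $\alpha+e\in[k]$ whenever $\alpha\cdot e\geq0$. The resulting graph is connected, and any two points of $[k]$ are joined by at most $8k$ edges.
\end{lemma}
\begin{proof}
Two edges move one unit of longitude from one coordinate to another. Hence each point of $[k]$ is within $2k$ edges of $ke_1$ or of $-ke_1$, and these are within $2k$ edges of $ke_2$. Each point of $[k-1]$ has a neighbor.
\end{proof}

\subsection{Limits along the diagonals}
For $u\in\Z^D$ and $t\in\T$ we write $t^uz=(t^{u_1}z_1,\dots,t^{u_D}z_D)$.

\begin{pro}\label{pro:facet}
Let $f^\sigma$ be $1$ minus its projection, in $L^2(\mu)$, onto the closed span of $\{z^\gamma:\sigma\cdot\gamma<0\}$. Then $z^{-n\sigma}\phi_{n\sigma}\to f^\sigma$ in $L^2(\mu)$, and the measure $|f^\sigma|^2\mu$ is invariant under the rotations $z\mapsto t^\sigma z$.
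\end{pro}
\begin{proof}
The sets $\{\gamma:|\gamma+n\sigma|<nD\}$ increase to $\{\gamma:\sigma\cdot\gamma<0\}$, so the corresponding projections converge. If $\sigma\cdot\gamma<0$, then $z^\gamma f^\sigma$ lies in the closed span above and is orthogonal to $f^\sigma$. By conjugation, the Fourier coefficients of $|f^\sigma|^2\mu$ vanish whenever $\sigma\cdot\gamma\neq0$.
\end{proof}

\section{Rigidity of the three-term relations}

In this section $A_e$ also denotes whichever of its blocks fits in a given product.

\begin{lemma}\label{lem:walk}
Let $D\geq2$ and $k\geq1$.
\begin{enumerate}
\item Let $1\leq j\leq k$. Let $M$ be a $[k-1]\times[j-1]$ matrix and $N$ a $[k]\times[j]$ matrix with $MA_e=A_eN$ for all $e$. If $j<k$, both vanish. If $j=k$, both are the same multiple of the identity.
\item A $[k]\times[k-1]$ matrix $Y$ with $YA_e=(YA_{-e})^\dagger$ for all $e$ vanishes.
\item A $[k-1]\times[k-1]$ matrix $Z$ with $A_{-e}^\dagger ZA_{e'}=A_{-e'}^\dagger ZA_e$ for all $e,e'\in E$ vanishes.
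\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app:walk}.
\end{proof}

\begin{theorem}[One block row determines the preceding ones]\label{thm:row}
Let $D\geq2$ and $k\geq1$. For two measures $\mu$ and $\nu$ the following are equivalent.
\begin{enumerate}
\item For every $e$, the matrices $J_e^\mu$ and $J_e^\nu$ have the same $k$-th block row.
\item For every $e$, they have the same block rows $0,1,\dots,k$.
\item There is $c>0$ with $\int z^\gamma\dd\nu=c\int z^\gamma\dd\mu$ for $|\gamma|\leq2k+1$.
\end{enumerate}
In particular, any infinite set of block rows determines the measure up to a constant factor.
\end{theorem}
\begin{proof}
Assume (1). Primes refer to $\nu$, and $\delta$ denotes the difference between primed and unprimed quantities. We show that the rows of index $k-1$ agree, so that (2) follows by induction.

The equality of the blocks $(C_{-e})_{[k],[k-1]}$ reads
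\[
H'_{[k-1]}X_{[k-1]}A_e=A_eH'_{[k]}X_{[k]}.
\]
By Lemma \ref{lem:walk}(1) we may rescale $\nu$ so that $\delta H_{[k]}=0$ and $\delta H_{[k-1]}=0$. The equality of the diagonal blocks reads $\delta\bb_{[k]}A_e=A_e\,\delta\bb_{[k+1]}$, and the same lemma gives $\delta\bb_{[k]}=0$. This settles the case $k=1$.

Let $k\geq2$. In the row $k-1$ we now have $\delta B_e=\delta\bb_{[k-1]}A_e$. Since $XB_e=(XB_{-e})^\dagger$, Lemma \ref{lem:walk}(2) applies to $Y=X_{[k-1]}\delta\bb_{[k-1]}$. Hence $\delta B_e=0$ in that row. Next, $J_eJ_{e'}=J_{e'}J_e$ shows that
\[
A_eC_{e'}+B_eB_{e'}+C_eA_{e'}
\]
is symmetric in $e,e'$. In the diagonal block of index $k-1$, the first two terms are the same for both measures. Therefore $Z=\delta X_{[k-2]}$ satisfies Lemma \ref{lem:walk}(3), and $\delta C_e=0$ in the row $k-1$.

Assume (2). We have $\int z^\gamma\dd\mu=\mu(\T^D)J_\gamma(0,0)$, and $J_\gamma$ is a product of $|\gamma|$ block tridiagonal matrices $J_e$. For $|\gamma|\leq2k+1$ its entry $(0,0)$ involves only their block rows $0,\dots,k$. This gives (3). Finally, the $k$-th row involves only moments of longitude at most $2k+1$, so (3) implies (1).
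\end{proof}

\section{The Szeg\H{o} class. Recovering the weight from infinity}

A measure, or its weight, is in the \emph{Szeg\H{o} class} if $\log w\in L^1(m)$. Elements of $L^2(\mu)$ are also regarded, by restriction, as elements of $L^2(wm)$.

\subsection{Cones and slices}
\begin{definition}
For $e\in E$ we put
\[
\ell_e(\alpha)=\alpha\cdot e+\sum_{b:\,e_b\perp e}|\alpha_b|,\qquad \Gamma_e=\{\alpha\in\Z^D:\ell_e(\alpha)\leq0\}.
\]
The closure in $L^2(wm)$ of the Laurent polynomials supported in $\Gamma_e$ is denoted by $\mathcal M_e(w)$. For $u\in\Z^D\setminus\{0\}$, the $u$-slices of a function $f$ in $\T^D$ are the functions $t\mapsto f(t^{-u}z)$, $z\in\T^D$.
\end{definition}
The cone $\Gamma_e$ describes the hyper-octahedron $\{|\alpha|\leq n\}$ near its vertex $ne$. Indeed, $|\alpha+ne|\geq n+\ell_e(\alpha)$, with equality for large $n$. We denote by $N^+$ the Smirnov class of the unit disk.

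\begin{lemma}\label{lem:slice}
Let $w,w'$ be Szeg\H{o} weights.
\begin{enumerate}
\item Let $p_n\to f$ in $L^2(wm)$, where the $p_n$ are Laurent polynomials supported in $\{u\cdot\gamma\leq0\}$. Then almost every $u$-slice of $f$ is in $N^+$. Along a fixed subsequence, it is the locally uniform limit in the disk of the slices of $p_n$.
\item Let $h\in\mathcal M_e(w)$, $1/h\in\mathcal M_e(w')$ and $\log|h|\in L^1(m)$. If $u\cdot\gamma\leq0$ on $\Gamma_e$, then almost every $u$-slice of $h$ is outer. Moreover, the Fourier coefficients of $\log|h|$ vanish outside $\Gamma_e\cup(-\Gamma_e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app:slice}.
\end{proof}

Taking $e$ along a coordinate of $\gamma$ of least modulus, we see that
\begin{equation}\label{eq:cones}
\bigcap_{e\in E}\big(\Gamma_e\cup(-\Gamma_e)\big)=
\begin{cases}\{0\},&D\geq3,\\ \{\gamma:|\gamma_1|=|\gamma_2|\},&D=2.\end{cases}
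\end{equation}

\subsection{Limits along the axes}
\begin{pro}\label{pro:vertex}
Let $\mu$ be in the Szeg\H{o} class and fix $e$.
\begin{enumerate}
\item The limits $\Phi_\alpha=\lim_nz^{-ne}\phi_{\alpha+ne}$ and $\Psi=\lim_nz^{-ne}\psi_{ne}$ exist in $L^2(\mu)$. Hence
\begin{equation}\label{eq:limits}
\lim_{n\to\infty}J_\gamma(\alpha+ne,ne)=\int z^\gamma\Phi_\alpha\overline\Psi\dd\mu .
\end{equation}
\item We have $\Psi\in\mathcal M_e(w)$. The functions $\Psi$ and $f^\sigma$ are nonzero $m$-almost everywhere.
\item The functions $\Phi_\alpha$, $\alpha\in\Gamma_e$, span a dense subspace of $\mathcal M_e(w)$.
\item If $\sigma\cdot e=1$, then $z^{-n\sigma}\Phi_{n\sigma}\to f^\sigma$ in $L^2(\mu)$.
\end{enumerate}
\end{pro}
\begin{proof}
(1) Let $F_j$ be the closed span of $\{z^\beta:\ell_e(\beta)\leq j\}$ in $L^2(\mu)$. The spaces $z^{-ne}V_{n+j}$ increase with $n$, and their union is dense in $F_j$. So $\Phi_\alpha$ exists and equals $z^\alpha$ minus its projection onto $F_{\ell_e(\alpha)-1}$.

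Let $p$ be supported in $\Gamma_e$. Its constant term $p_0$ is the value at the origin of each of its $e$-slices. Jensen's inequality gives
\[
|p_0|^2\exp\int\log w\dd m\leq\exp\int\log(|p|^2w)\dd m\leq\int|p|^2\dd\mu .
\]
Thus $p\mapsto p_0$ is represented by a vector $\Psi\in F_0$. Its projection onto $z^{-ne}V_n$ is $z^{-ne}\psi_{ne}$, and these projections converge to $\Psi$.

(2) The constant term of $z^{-ne}\psi_{ne}$ is $\langle\psi_{ne},\psi_{ne}\rangle\geq1/\mu(\T^D)$. By Lemma \ref{lem:slice}(1), almost every $e$-slice of $\Psi$ is an element of $N^+$ that does not vanish at the origin. Likewise, almost every $\sigma$-slice of $f^\sigma$ is in $N^+$ and has the value $1$ at the origin. A nonzero element of $N^+$ is nonzero almost everywhere in $\T$.

(3) The $\Phi_\alpha$ with $\ell_e(\alpha)=j$ span a dense subspace of $F_j\ominus F_{j-1}$. The space $F_0$ is the orthogonal sum of these spaces, for $j\leq0$, and of $\bigcap_jF_j$. Almost every $e$-slice of an element of this intersection vanishes to all orders at the origin. Such an element is therefore zero $m$-almost everywhere.

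(4) The function $\ell_e$ is subadditive and $\ell_e(\sigma)=D$. Hence the sets $\{\gamma:\ell_e(\gamma+n\sigma)<nD\}$ increase, and their union is $\{\gamma:\sigma\cdot\gamma<0\}$.
\end{proof}

\begin{definition}
The numbers \eqref{eq:limits}, for $\alpha,\gamma\in\Z^D$ and $e\in E$, are the vertex limits of $\mu$.
\end{definition}

\subsection{The inverse theorem}
\begin{theorem}[The limits determine the weight]\label{thm:inverse}
Let $D\geq2$. If two measures $\mu,\nu$ of the Szeg\H{o} class have the same vertex limits, then $w_\nu=c\,w_\mu$ almost everywhere for some constant $c>0$.
\end{theorem}
\begin{proof}
Fix $e$. By \eqref{eq:limits}, the complex measures $\Phi^\mu_\alpha\overline{\Psi^\mu}\mu$ and $\Phi^\nu_\alpha\overline{\Psi^\nu}\nu$ coincide for each $\alpha$. Comparing their absolutely continuous parts we get, $m$-almost everywhere,
\[
\Phi_\alpha^\mu=h\,\Phi_\alpha^\nu,\qquad h=\frac{\overline{\Psi^\nu}\,w_\nu}{\overline{\Psi^\mu}\,w_\mu}.
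\]
The function $h$ is finite and nonzero almost everywhere, and it does not depend on $\alpha$. Proposition \ref{pro:vertex}(4) gives
\begin{equation}\label{eq:fh}
f^\sigma_\mu=hf^\sigma_\nu\qquad\text{whenever }\sigma\cdot e=1 .
\end{equation}
Consequently
\[
|h|^2\frac{w_\mu}{w_\nu}=\frac{|f_\mu^\sigma|^2w_\mu}{|f_\nu^\sigma|^2w_\nu}.
\]
By Proposition \ref{pro:facet}, this function is invariant under $z\mapsto t^\sigma z$ for all these $\sigma$. They span $\R^D$, so the rotations generate $\T^D$ and the function is constant.

It follows that multiplication by $h$ is a multiple of a unitary map from $L^2(w_\nu m)$ onto $L^2(w_\mu m)$. By Proposition \ref{pro:vertex}(3) it sends $\mathcal M_e(w_\nu)$ onto $\mathcal M_e(w_\mu)$. Both spaces contain $1$, so
\[
h\in\mathcal M_e(w_\mu),\qquad 1/h\in\mathcal M_e(w_\nu).
\]
The integrable function $L=\log(w_\nu/w_\mu)$ differs from $2\log|h|$ by a constant. By Lemma \ref{lem:slice}(2), $\hat L$ vanishes outside $\Gamma_e\cup(-\Gamma_e)$. This holds for every $e$, so \eqref{eq:cones} completes the proof for $D\geq3$.

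For $D=2$ it remains to treat the $\gamma\neq0$ with $|\gamma_1|=|\gamma_2|$. Choose $\sigma$ with $\sigma\cdot e=1$ and $\sigma\cdot\gamma=0$. As $\sigma\cdot\eta\leq\ell_e(\eta)$ for all $\eta$, almost every $\sigma$-slice of $h$ is outer. By \eqref{eq:fh} its value at the origin is $1$. Thus $\log|h|$ has mean zero on almost every circle $\{t^\sigma z\}$. Since $z^\gamma$ is constant on these circles, $\hat L(\gamma)=0$.
\end{proof}

\begin{cor}\label{cor:compact}
Let $D\geq2$ and let $\mu,\nu$ be in the Szeg\H{o} class. If for every $e$ the matrix $J_e^\nu$ is bounded on $\ell^2(\Z^D)$ and $J_e^\mu-J_e^\nu$ is compact, then $w_\nu=c\,w_\mu$. In particular, if all the $J^\mu_e-\Upsilon_e$ are compact, then $w_\mu$ is constant.
\end{cor}
\begin{proof}
Each $J_\gamma$ is a product of matrices $J_e$, so $J^\mu_\gamma-J^\nu_\gamma$ is compact. Its entries at $(\alpha+ne,ne)$ therefore tend to zero.
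\end{proof}

This failure of Rakhmanov's theorem is not an effect of the monic normalization.

\begin{theorem}\label{thm:free}
Let $\mu$ be in the Szeg\H{o} class. Suppose that there are orthonormal bases $\{p_\alpha\}_{\alpha\in[k]}$ of the spaces $V_k\ominus V_{k-1}$ such that $\big(\langle z^ep_\alpha,p_\beta\rangle\big)-\Upsilon_e$ is compact for every $e$. If $D\geq3$, then $w$ is constant. If $D=2$, then $w=w_1(z_1z_2)\,w_2(z_1/z_2)$.
\end{theorem}
\begin{proof}
Let $U:L^2(\mu)\to L^2(m)$ be the unitary map $p_\alpha\mapsto z^\alpha$. It preserves each $V_k$, and $Uz^\gamma-z^\gamma U$ is compact for all $\gamma$. Fix $e$, and let $x_n$ be $\psi_{ne}$ divided by its norm. This sequence tends weakly to zero, and $Ux_n$ is supported in $[n]$.

Let $e'\neq e$. Since $|ne-e'|=n+1$, we have $z^{-e'}x_n\perp V_{n-1}$. So the projection of $z^{-e'}Ux_n$ onto $V_{n-1}$ tends to zero. In other words, the part of $Ux_n$ supported in $\{\alpha\cdot e'\geq1\}$ tends to zero. These sets cover $[n]\setminus\{ne\}$. Hence, for every $\gamma$,
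\[
Uz^\gamma x_n=c_nz^{\gamma+ne}+o(1),\qquad |c_n|\to1 .
\]
Thus $\langle z^\gamma x_n,x_n\rangle\to\delta_{\gamma,0}$, and $\langle z^{ne},z^\gamma x_n\rangle\to0$ when $\ell_e(\gamma)>0$. With $c=\langle\Psi,\Psi\rangle$ we obtain $|\Psi|^2\mu=c\,m$ and
\[
c\int z^{-\gamma}\Psi^{-1}\dd m=\langle1,z^\gamma\Psi\rangle=0,\qquad\gamma\notin\Gamma_e .
\]
As $|\Psi|^{-2}=w/c$ is integrable, this says that $1/\Psi\in\mathcal M_e(1)$. Lemma \ref{lem:slice}(2) applies to $h=\Psi$. Hence the Fourier coefficients of $\log w$ vanish outside the set \eqref{eq:cones}, which is the assertion.
\end{proof}

\section{The Baxter and Nevai--Totik theorems}

In this section $D\geq1$.

\begin{definition}
Let $\omega(r)=(1+r)^s$ or $\omega(r)=\exp(sr)$, with $s\geq0$. The algebra $W_\omega$ consists of the functions with $\|f\|_\omega=\sum_\gamma|\hat f(\gamma)|\,\omega(|\gamma|)<\infty$. For $\omega=1$ this norm is denoted by $\|f\|_W$. The algebra $\mathcal C_\omega$ consists of the matrices $M$ that have a majorant $a$ with
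\[
|M(\alpha,\beta)|\leq a(\beta-\alpha),\qquad\sum_\gamma a(\gamma)\,\omega(|\gamma|)<\infty .
\]
For $\omega(r)=(1+r)^s$ we write $W_s$ and $\mathcal C_s$. A matrix decays exponentially if it is in $\mathcal C_\omega$ for $\omega(r)=\exp(sr)$ and some $s>0$.
\end{definition}

For $D=1$ the entries of $J_e$ far from the diagonal are those that couple the two half-lines. Up to signs, conjugations and factors $1-|\alpha_n|^2$, they are the Verblunsky coefficients $\alpha_n$; see \cite[Appendix A]{AM}. So $J_e\in\mathcal C_s$ is the natural extension of Baxter's condition $\sum n^s|\alpha_n|<\infty$.

\subsection{From the weight to the Jacobi matrices}
We use two known results on a matrix $M$ that is invertible on $\ell^2(\Z^D)$. If $M\in\mathcal C_s$, then $M^{-1}\in\mathcal C_s$ \cite{Bask,Groch}. If $M$ decays exponentially, then so does $M^{-1}$ \cite{Jaff}.

\begin{pro}\label{pro:direct}
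Let $\mu=wm$ with $w>0$ everywhere. If $w\in W_s$, then $S$, $S^{-1}$, $X$ and all the $J_e$ are in $\mathcal C_s$. If $w$ is real analytic, they decay exponentially.
\end{pro}
\begin{proof}
Let $G^{[k]}$ be the truncation of $G$ to $\{|\alpha|<k\}$. Choose disjoint translates of these sets in $\Z^D$. Let $M$ be the direct sum of the translated matrices $G^{[k]}$ and of the identity on the remaining points. Then $M\in\mathcal C_s$, and $M$ is invertible because $G^{[k]}\geq\min w$. Hence all the $(G^{[k]})^{-1}$ have a common majorant. Now $X_{[k]}$ is the last diagonal block of $(G^{[k+1]})^{-1}$, and
\[
S(\alpha,\beta)=-\sum_{|\eta|<k}G(\alpha,\eta)\,(G^{[k]})^{-1}(\eta,\beta),\qquad |\beta|<k=|\alpha| .
\]
So $S$, $X$, $S^{-1}=GS^\dagger X$ and $J_e$ are in $\mathcal C_s$. The analytic case is identical.
\end{proof}

\subsection{From the Jacobi matrices to the weight}
In this subsection and the next, $\mu$ is an arbitrary measure with $J_e\in\mathcal C_\omega$ for all $e$. We put $\Delta_e=J_e-\Upsilon_e$. No smallness is assumed. The relation $J_{-e}J_e=\I$ alone forces $\Delta_{\pm e}$ to be small far from the hyperplane $\alpha\cdot e=0$.

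\begin{lemma}\label{lem:tail}
There is a finite nonincreasing function $\tau$ on $[0,\infty)$, tending to zero, with the following property. If $N$ is one of $\Delta_{\pm e},\Delta_{\pm e}^\dagger$ and $\alpha\cdot e\geq R\geq0$, then
\[
\sum_{j\geq0}\sum_\beta|N(\alpha+je,\beta)|\,\omega(|\beta-\alpha-je|)\leq\tau(R),\qquad
\sum_{j\geq0}\sum_\beta|N(\alpha+je,\beta)|\leq\frac{\tau(R)}{\omega(R)} .
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:tail}.
\end{proof}

We set $f_\alpha=z^{-\alpha}\phi_\alpha$, $g_\alpha=z^{-\alpha}\psi_\alpha$ and $\overline\Z=\Z\cup\{\pm\infty\}$.

\begin{pro}\label{pro:v}
The maps $\alpha\mapsto f_\alpha$ and $\alpha\mapsto g_\alpha$ extend to continuous maps from the compact space $\overline\Z{}^D$ to $W_\omega$, and
\begin{equation}\label{eq:rate}
\|g_{\alpha+je}-g_\alpha\|_W\leq C/\omega(R),\qquad \alpha\cdot e\geq R\geq0,\quad j\geq0 .
\end{equation}
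Let $f^\sigma,g^\sigma$ be their values at the corner $\infty\sigma$. Then $v=f^\sigma\overline{g^\sigma}\in W_\omega$ is nonnegative, and $v\mu=m$.
\end{pro}
\begin{proof}
By \eqref{eq:rec},
\[
f_\alpha-f_{\alpha+e}=\sum_\beta\Delta_e(\alpha,\beta)z^{\beta-\alpha-e}f_\beta,\qquad
g_\alpha-g_{\alpha+e}=\sum_\beta\Delta_{-e}^\dagger(\alpha,\beta)z^{\beta-\alpha-e}g_\beta,
\]
where only $|\beta|\leq|\alpha|+1$ occurs. Let $M_k=\max_{|\beta|\leq k}\|f_\beta\|_\omega$. For an integer $R$, let $\alpha^R$ be the point of the cube $[-R,R]^D$ nearest to $\alpha$. We reach $\alpha$ from $\alpha^R$ by at most $D$ outward segments, and Lemma \ref{lem:tail} applies to each of them. So
\[
\|f_\alpha-f_{\alpha^R}\|_\omega\leq D\,\omega(1)\,\tau(R)\,M_{|\alpha|}.
\]
For a fixed large $R$ this gives $M_k\leq M_{DR}+M_k/2$ for all $k$. Hence $M_k$ is bounded. The same inequality then shows that $f_{\alpha^R}\to f_\alpha$ uniformly in $\alpha$ as $R\to\infty$, which gives the continuous extension. The proof for $g_\alpha$ is the same, and \eqref{eq:rate} follows from the second estimate in Lemma \ref{lem:tail}.

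For fixed $\gamma$ we have $f_{n\sigma+\gamma}\to f^\sigma$ and $g_{n\sigma}\to g^\sigma$ uniformly in $\T^D$. Therefore
\[
\int z^\gamma v\dd\mu=\lim_n\langle\phi_{n\sigma+\gamma},\psi_{n\sigma}\rangle=\delta_{\gamma,0}.
\]
So $v\mu=m$. In particular $vw=1$ almost everywhere, and $v\geq0$ by continuity.
\end{proof}

\subsection{Absence of zeros}
At the zeros of $v$ the weight would be unbounded, and $\mu$ could have a singular part. We exclude them by estimating the Christoffel--Darboux kernel in two ways.

\begin{pro}\label{pro:zeros}
If $\omega(r)=(1+r)^s$ with $s>D$, then $v$ has no zeros in $\T^D$.
\end{pro}
\begin{proof}
By Proposition \ref{pro:v}, the $\psi_\alpha$ are uniformly bounded and $|S(\alpha,\beta)|\leq C(1+|\alpha-\beta|)^{-s}$. So the series $\sum_\alpha\overline{S(\alpha,\beta)}\psi_\alpha$ converges uniformly. The inner product of $\phi_\eta$ with its sum is $S(\eta,\beta)$, and this is also $\langle\phi_\eta,vz^\beta\rangle$. Since $\mu$ has full support, the sum equals $vz^\beta$ everywhere. Suppose that $v(x)=0$ and put $\lambda_\alpha=\psi_\alpha(x)$. Then
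\begin{equation}\label{eq:null}
\sum_\alpha\overline{S(\alpha,\beta)}\lambda_\alpha=0\qquad\text{for all }\beta .
\end{equation}

\emph{The sequence $\lambda$ does not tend to zero.} Suppose that it does. If $\alpha\cdot e\geq0$, then \eqref{eq:rec} gives
\[
x^{-e}\lambda_{\alpha+e}=\lambda_\alpha+\sum_{|\beta|\geq|\alpha|}\Delta_e^\dagger(\alpha+e,\beta)\lambda_\beta .
\]
For $|\alpha|\geq k$ choose $e$ with $\alpha\cdot e\geq k/D$, and iterate this relation along the ray $\alpha+je$. Lemma \ref{lem:tail} gives
\[
\sup_{|\alpha|\geq k}|\lambda_\alpha|\leq\tau(k/D)\sup_{|\alpha|\geq k}|\lambda_\alpha|.
\]
Hence $\lambda$ has finite support. The support is not empty, as $\lambda_0=1/\mu(\T^D)$. A point $\beta$ of maximal longitude in it contradicts \eqref{eq:null}.

\emph{The size of $\lambda$.} The function $|\lambda_\alpha|=|g_\alpha(x)|$ extends continuously to $\overline\Z{}^D$. Let $d$ be the largest number of infinite coordinates of a point where the extension is not zero. By the previous step $d\geq1$. By continuity, $|\lambda_\alpha|$ is bounded below on a set where $d$ coordinates run over half-lines. Thus, for large $k$,
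\begin{equation}\label{eq:lower}
\sum_{|\alpha|\leq k}|\lambda_\alpha|^2\geq c\,k^d .
\end{equation}
On the other hand, we claim that
\begin{equation}\label{eq:upper}
\sum_{|\alpha|=j}|\lambda_\alpha|\leq C(1+j)^{d-1}.
\end{equation}
This is clear if $d=D$. Otherwise let $r(\alpha)$ be the $(d+1)$-th largest of the numbers $|\alpha_a|$. Sending the $d+1$ largest coordinates to infinity we arrive at a zero of the extension. So \eqref{eq:rate} gives $|\lambda_\alpha|\leq C(1+r(\alpha))^{-s}$. At most $C(1+j)^{d-1}(1+r)^{D-d-1}$ points of $[j]$ have $r(\alpha)=r$. Summing over $r$ proves \eqref{eq:upper}.

\emph{The kernel.} Let $K_k=\sum_{|\alpha|\leq k}\overline{\phi_\alpha(x)}\lambda_\alpha$. The entries of the row $\alpha$ of $X$ are coefficients of $\psi_\alpha$. So the Hermitian matrix $X$ has bounded row sums, and $H\geq c\,\I$. Since $\phi_\alpha(x)=(H\lambda)_\alpha$, the bound \eqref{eq:lower} gives
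\[
K_k=\sum_{j\leq k}\lambda_{[j]}^\dagger H_{[j]}\lambda_{[j]}\geq c\,k^d .
\]
But \eqref{eq:null} turns $K_k$ into a boundary term,
\[
K_k=-\sum_{|\alpha|>k}\lambda_\alpha\sum_{|\beta|\leq k}\overline{S(\alpha,\beta)x^\beta}.
\]
The inner sum has modulus at most $\|f_\alpha\|_\omega(1+|\alpha|-k)^{-s}$. By \eqref{eq:upper},
\[
K_k\leq C\sum_{n\geq1}(1+k+n)^{d-1}(1+n)^{-s}\leq C(1+k)^{d-1}.
\]
The two estimates are incompatible for large $k$.
\end{proof}

\subsection{The characterization}
\begin{theorem}[Baxter and Nevai--Totik theorems in the torus]\label{thm:baxter}
Let $\mu=wm+\mu_s$ be a measure in $\T^D$.
\begin{enumerate}
\item Let $s>D$. Then $J_e\in\mathcal C_s$ for all $e$ if and only if $\mu_s=0$ and $w$ is a strictly positive element of $W_s$.
\item If $w\in L^\infty(m)$, the same equivalence holds for every $s\geq0$.
\item We have $|J_e(\alpha,\beta)|\leq C_n(1+|\alpha-\beta|)^{-n}$ for all $n$ and $e$ if and only if $\mu_s=0$ and $w$ is strictly positive and of class $C^\infty$.
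\item All the $J_e$ decay exponentially if and only if $\mu_s=0$ and $w$ is strictly positive and real analytic.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{pro:direct} gives the decay. Conversely, let $J_e\in\mathcal C_s$ and take $v\in W_s$ with $v\mu=m$. If $s>D$, then $v$ has no zeros by Proposition \ref{pro:zeros}. If $w$ is bounded, then $v\geq1/\|w\|_\infty$. In both cases $\mu=v^{-1}m$, and $v^{-1}\in W_s$ by Wiener's lemma. This proves (1) and (2), and (3) follows from (1). In (4), the function $v=1/w$ is strictly positive by (1). It is analytic by Proposition \ref{pro:v} with an exponential $\omega$.
\end{proof}

\section{Perturbations of the measure}

\subsection{A gap theorem}
\begin{definition}
The distance between the $k$-th block rows of two measures is
\[
\varepsilon_k(\mu,\nu)=\max_{e\in E}\,\max_{\alpha\in[k]}\sum_\beta\big|J_e^\mu(\alpha,\beta)-J_e^\nu(\alpha,\beta)\big| .
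\]
\end{definition}

\begin{theorem}[Smooth weights are isolated]\label{thm:gap}
Let $D\geq2$ and $\nu=w_0m$, with $w_0\in W_1$ strictly positive. There is $c>0$ such that every measure $\mu$ with
\[
\limsup_{k\to\infty}\,k\,\varepsilon_k(\mu,\nu)<c
\]
is a constant multiple of $\nu$.
\end{theorem}
\begin{proof}
The index $0$ refers to $\nu$, and unmarked objects refer to $\mu$. By Proposition \ref{pro:direct}, $S_0$ and $S_0^{-1}$ have a common majorant $a$ with $\sum(1+|\gamma|)a(\gamma)<\infty$. Put $\Lambda=\sum a(\gamma)$. By Proposition \ref{pro:v} applied to $\nu$, the functions $z^{-n\sigma}\phi^0_{n\sigma}$ converge uniformly to $f_0^\sigma$, and $f_0^\sigma\overline{g_0^\sigma}w_0=1$. So $\kappa=\min_{\sigma,z}|f_0^\sigma(z)|$ is positive. We choose $c$ with
\[
16c\Lambda^2\leq\tfrac12,\qquad 32c\Lambda^3\leq\tfrac12\kappa .
\]

\emph{Comparison of the polynomials.} Let $y_\alpha=\sum_\beta S_0^{-1}(\alpha,\beta)\phi_\beta$ and $q_\alpha=z^{-\alpha}y_\alpha-1$. Since $\Upsilon_eS_0^{-1}=S_0^{-1}J_e^\nu$,
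\[
z^{\alpha+e}(q_\alpha-q_{\alpha+e})=z^ey_\alpha-y_{\alpha+e}=\sum_{\eta,\beta}S_0^{-1}(\alpha,\eta)\,(J_e^\mu-J_e^\nu)(\eta,\beta)\,\phi_\beta .
\]
Let $n_k$ be the maximum of $\|\phi_\beta\|_W$ for $|\beta|\leq k$, and $n_k^*$ the maximum for $k/2-1\leq|\beta|\leq k$. For $\alpha\in[k-1]$ we split the sum at $|\eta|=k/2$. As $\sum_{|\gamma|>k/2-1}a(\gamma)=o(1/k)$, we obtain
\[
\|q_\alpha-q_{\alpha+e}\|_W\leq\frac{2c\Lambda}{k}\,n_k^*+o(1/k)\,n_k .
\]
Now let $\alpha\in[k]$. The polynomial $q_\alpha$ is supported in $\{\gamma:|\gamma+\alpha|<k\}$, and $q_{-\alpha}$ in $\{\gamma:|\gamma-\alpha|<k\}$. These sets are disjoint. Joining $\alpha$ to $-\alpha$ by Lemma \ref{lem:graph} we find
\begin{equation}\label{eq:q}
\|q_\alpha\|_W\leq\|q_\alpha-q_{-\alpha}\|_W\leq16c\Lambda\,n_k^*+o(1)\,n_k .
\end{equation}
We also have $\|\phi^0_\alpha\|_W\leq\Lambda$ and
\begin{equation}\label{eq:diff}
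\phi_\alpha-\phi_\alpha^0=\sum_{|\beta|\leq|\alpha|}S_0(\alpha,\beta)z^\beta q_\beta .
\end{equation}
Together these give $n_k\leq C+\frac34n_k$. So $n_k$ and $\|q_\alpha\|_W$ are bounded.

Let $\delta=\limsup_{|\alpha|\to\infty}\|q_\alpha\|_W$. By \eqref{eq:diff} and the summability of $a$, we have $\limsup\|\phi_\alpha-\phi_\alpha^0\|_W\leq\Lambda\delta$. Then \eqref{eq:q} gives $\delta\leq16c\Lambda^2(1+\delta)$, whence $\delta\leq32c\Lambda^2$ and
\[
\limsup_{|\alpha|\to\infty}\|\phi_\alpha-\phi_\alpha^0\|_W\leq\kappa/2 .
\]

\emph{The measure.} For large $n$ we therefore have $\kappa/3\leq|\phi_{n\sigma}|\leq C$ in $\T^D$. By Proposition \ref{pro:facet}, $\kappa/3\leq|f^\sigma|\leq C$ holds $\mu$-almost everywhere, and $|f^\sigma|^2\mu$ is invariant under $z\mapsto t^\sigma z$. So these rotations change $\mu$ by factors that are uniformly bounded above and below. Every rotation of $\T^D$ is a product of $D$ of them. Averaging over all rotations, we conclude that $\mu_s=0$ and that $w$ is bounded above and below. In particular $\mu$ is in the Szeg\H{o} class.

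Finally, the matrices $J_e^\mu,J_e^\nu$ are block tridiagonal with bounded row sums, and $\varepsilon_k\to0$. Hence the row sums of each $J^\mu_\gamma-J^\nu_\gamma$ tend to zero. The two measures have the same vertex limits, and Theorem \ref{thm:inverse} applies.
\end{proof}

\subsection{A mass point added to the Lebesgue--Haar measure}
Let $\mu=m+t\delta_{(1,\dots,1)}$ with $t>0$, and put $\kappa_k=t/(1+t\dim V_{k-1})=O(k^{-D})$. For $\alpha,\alpha'\in[k]$ one checks directly that
\[
\phi_\alpha=z^\alpha-\kappa_k\sum_{|\beta|<k}z^\beta,\qquad
H(\alpha,\alpha')=\delta_{\alpha,\alpha'}+\kappa_k,\qquad
X(\alpha,\alpha')=\delta_{\alpha,\alpha'}-\frac{\kappa_k}{1+\kappa_k|[k]|}.
\]
The blocks have $O(k^{D-1})$ rows and columns. Proposition \ref{pro:jacobi} then gives $\varepsilon_k(\mu,m)=O(1/k)$, and the same bound for the operator norms of the blocks of $J_e-\Upsilon_e$. Thus the order $1/k$ in Theorem \ref{thm:gap} is sharp. The example also shows that the singular part cannot be recovered in Theorem \ref{thm:inverse} or in Corollary \ref{cor:compact}.

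\subsection{Darboux transformations and Toda flows}
The Darboux transformations of \cite{AM} are the maps $\mu\mapsto L\mu$, with $L$ a Laurent polynomial. The Toda flows are the maps $\mu\mapsto\exp(t(z))\mu$. In the circle, those that preserve positivity change the CMV matrix of a Szeg\H{o} measure by a compact operator. The situation in the torus is different.

\begin{cor}
Let $D\geq2$.
\begin{enumerate}
\item Let $\mu$ be in the Szeg\H{o} class. Every Darboux transformation with nonconstant $L\geq0$, and every Toda flow with nonconstant real continuous $t$, changes the vertex limits of $\mu$.
\item The group $C^\infty(\T^D,\R)/\R$ of Toda times acts freely and transitively on the families $(J_e^\mu)_{e\in E}$ with rapid off-diagonal decay. Each such family is determined by its vertex limits.
\end{enumerate}
\end{cor}
\begin{proof}
The functions $\log L$ and $t$ are integrable, so (1) follows from Theorem \ref{thm:inverse}. By Theorem \ref{thm:baxter}(3), the families in (2) are exactly those of the measures $\exp(t)m$ with $t$ real and smooth. By Theorem \ref{thm:inverse}, their vertex limits determine $t$ up to an additive constant.
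\end{proof}

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:walk}}\label{app:walk}
\begin{proof}
(1) For $\alpha\in[k-1]$ and $\beta\in[j]$ the hypothesis reads
\begin{equation}\label{eq:MN}
\one_{\beta\cdot e\geq1}\,M(\alpha,\beta-e)=\one_{\alpha\cdot e\geq0}\,N(\alpha+e,\beta).
\end{equation}
It has two consequences.
\begin{itemize}
\item[(a)] If $N(\alpha,\beta)\neq0$ and $\alpha\cdot e\geq1$, then $\beta\cdot e\geq1$ and $M(\alpha-e,\beta-e)\neq0$.
\item[(b)] If $M(\alpha,\beta)\neq0$ and $\beta\cdot e\geq0$, then $\alpha\cdot e\geq0$ and $N(\alpha+e,\beta+e)\neq0$.
\end{itemize}
Let $N(\alpha,\beta)\neq0$ and $\alpha\cdot e\geq1$. Choose $e'\perp e$ with $\beta\cdot e'\geq0$. Applying (a) with $e$ and then (b) with $e'$, we get $\beta\cdot e\geq1$ and $N(\alpha-e+e',\beta-e+e')\neq0$. We may do this $\alpha\cdot e$ times, so $\beta\cdot e\geq\alpha\cdot e$. As $|\beta|\leq|\alpha|$, this forces $j=k$ and $\beta=\alpha$.

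By (b), $M$ too vanishes if $j<k$ and is diagonal if $j=k$. In the latter case \eqref{eq:MN} gives $M(\alpha,\alpha)=N(\alpha+e,\alpha+e)$ whenever $\alpha\cdot e\geq0$. Lemma \ref{lem:graph} shows that all the diagonal entries are equal.

(2) For $\alpha,\beta\in[k]$ the hypothesis reads
\[
\one_{\beta\cdot e\geq1}\,Y(\alpha,\beta-e)=\one_{\alpha\cdot e\leq-1}\,\overline{Y(\beta,\alpha+e)} .
\]
So $Y(\alpha,\eta)\neq0$ and $\eta\cdot e\geq0$ imply $\alpha\cdot e\leq-1$ and $Y(\eta+e,\alpha+e)\neq0$.

Let $Y(\alpha,\eta)\neq0$, and choose $e\perp e'$ with $\eta\cdot e\geq0$ and $\eta\cdot e'\geq0$. Then $\alpha\cdot e'\leq-1$ and $Y(\eta+e,\alpha+e)\neq0$. Applying the same implication to this entry, with $-e'$, gives
\[
\eta\cdot e'\geq1,\qquad Y(\alpha+e-e',\eta+e-e')\neq0.
\]
The new entry satisfies the same assumptions, so the step can be repeated forever. This is impossible, since it lowers $\eta\cdot e'$ by one.

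(3) For $\alpha,\beta\in[k]$ the hypothesis reads
\[
\one_{\alpha\cdot e\leq-1}\one_{\beta\cdot e'\geq1}\,Z(\alpha+e,\beta-e')=\one_{\alpha\cdot e'\leq-1}\one_{\beta\cdot e\geq1}\,Z(\alpha+e',\beta-e).
\]
Let $Z(\xi,\eta)\neq0$, and choose $e\perp e'$ with $\xi\cdot e\leq0$ and $\eta\cdot e'\geq0$. Taking $\alpha=\xi-e$ and $\beta=\eta+e'$ we obtain
\[
\eta\cdot e\geq1,\qquad Z(\xi-e+e',\eta-e+e')\neq0.
\]
Again the step can be repeated forever while it lowers $\eta\cdot e$, a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{lem:slice}}\label{app:slice}
\begin{proof}
(1) Pass to a subsequence with $\sum_n\int|p_n-f|^2w\dd m<\infty$. By Fubini's theorem, for almost every $z$ the slice of $w$ and its logarithm are integrable, and the slices of $p_n$ converge to the slice of $f$ in the corresponding weighted $L^2$ space. The slices of $p_n$ are polynomials in $t$. Multiply them by the outer function whose modulus is the slice of $\sqrt w$. The products converge in $H^2$, which gives both assertions.

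(2) By (1), almost every $u$-slice of $h$ is in $N^+$ together with its reciprocal. It is therefore outer.

Let $\gamma\notin\Gamma_e\cup(-\Gamma_e)$. This means that $|\gamma\cdot e|<r$, where $r=\sum_{e_b\perp e}|\gamma_b|$. Put
\[
u=re-(\gamma\cdot e)\sum_{e_b\perp e}\operatorname{sgn}(\gamma_b)\,e_b .
\]
Then $u\cdot\gamma=0$, and $u\cdot\eta\leq(r-|\gamma\cdot e|)\,\eta\cdot e<0$ for $\eta\in\Gamma_e\setminus\{0\}$. So the $u$-slices of a polynomial supported in $\Gamma_e$ all have the same value at the origin, namely its constant term. By (1), almost all $u$-slices of $h$ have the same value at the origin. As they are outer, the mean of $\log|h|$ is the same on almost all circles $\{t^uz\}$. The nontrivial character $z^\gamma$ is constant on these circles, so $\int z^{-\gamma}\log|h|\dd m=0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:tail}}\label{app:tail}
\begin{proof}
Let $\mathcal A$ be the algebra of the matrices in $\mathcal C_\omega$ that have finitely many nonzero block diagonals. It is closed under adjoints and contains $\Upsilon_{\pm e}$, $A_{\pm e}$, $B_{\pm e}$ and $C_{\pm e}$. Fix $e$, and let $Q$ be the diagonal projection onto $\{\alpha\cdot e\leq0\}$. Let $\mathcal I$ be the two-sided ideal of $\mathcal A$ generated by $Q$. It is also closed under adjoints.

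Modulo $\mathcal I$ we have $A_e\equiv\Upsilon_e$, which is invertible, and $A_{-e}\equiv0$. Four block diagonals of $J_{-e}J_e=\I$ are
\begin{align*}
A_{-e}B_e+B_{-e}A_e&=0,& A_{-e}C_e+B_{-e}B_e+C_{-e}A_e&=\I,\\
B_{-e}C_e+C_{-e}B_e&=0,& C_{-e}C_e&=0 .
\end{align*}
They give in turn $B_{-e}\equiv0$, $C_{-e}\equiv\Upsilon_{-e}$, $B_e\equiv0$ and $C_e\equiv0$. Thus $\Delta_{\pm e}$ and their adjoints lie in $\mathcal I$. It therefore suffices to treat $N=M_1QM_2$ with $M_1,M_2\in\mathcal A$.

Let $a$ be a majorant of $M_1$, and let $(M_1)_{[k],[l]}=0$ for $|k-l|>r$. Since $\omega$ is increasing and submultiplicative,
\[
\sum_\beta|N(\alpha+je,\beta)|\,\omega(|\beta-\alpha-je|)\leq C\sum_\gamma a(\gamma)\,\omega(|\gamma|).
\]
Here the last sum runs over the $\gamma$ such that
\[
(\alpha+je+\gamma)\cdot e\leq0,\qquad\big||\alpha+je+\gamma|-|\alpha+je|\big|\leq r .
\]
The first condition forces $|\gamma|\geq R$. For fixed $\gamma$, and as long as the first condition holds, the difference $|\alpha+je+\gamma|-|\alpha+je|$ drops by $2$ when $j$ increases by $1$. So each $\gamma$ occurs for at most $r+1$ values of $j$. The sum over $j$ is then at most
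\[
\tau(R)=C(r+1)\sum_{|\gamma|\geq R}a(\gamma)\,\omega(|\gamma|).
\]
The same argument without $\omega$ gives the bound $C(r+1)\sum_{|\gamma|\geq R}a(\gamma)\leq\tau(R)/\omega(R)$. Adding the finitely many functions $\tau$ that arise completes the proof.
\end{proof}

\end{document}
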